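# Normalizable Solutions of the Field Equation on Yang's Space-Time Algebra, Finite Tower of Gauge Fields and their Cubic Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka's $D_0$ brane field equation on Yang's quantized space-time algebra (YSTA) is treated as an operator equation, without any ansatz, in every dimension $D\ge4$. The quantum-mechanical limit of YSTA selects the discrete series $\pi_n$ of the quasi-regular representation of $SO(D+1,1)$, with $n\simeq R/\lambda$. On the Hilbert–Schmidt operators of $\pi_n$ we determine the whole spectrum of the kinetic operator, with multiplicities. It consists of a continuum and finitely many eigenvalues. For $D=4,5$ the eigenspaces contain only massless and partially massless representations of the de Sitter group. Massless spin $s$ occurs $n+2-s$ times for $1\le s\le n+1$, and the Killing tensors of the tower fill a finite matrix algebra. For $D=4$ and $D=11$, the normalizable solutions of Tanaka's original equation are exactly $n+1$ photon multiplets. One massless multiplet of each spin is given in closed form, and its cubic coupling is shown to be finite and nonzero.

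## 1. Introduction

Matrix models of $D_0$ branes [1] have renewed the interest in noncommuting coordinates, and in particular in the Lorentz-covariant algebras of Snyder and Yang [2]. Tanaka [3] observed that the kinetic and potential terms of the matrix model combine, on YSTA, into the Casimir operator of a subalgebra $SO(D,1)$ of $SO(D+1,1)$. Assuming that the field depends only on the coordinates $\hat X_\mu$ and the reciprocity operator $\hat N$, he reduced the field equation to a differential equation and found a family of invariant solutions. He left its general study open.

The action is a trace over operators, however, and nothing in it restricts the field to functions of $\hat X_\mu$ and $\hat N$. One is thus led to ask which operators of finite norm solve the equation, and which particles they represent.

Later work suggests that the answer involves higher spins. Heckman and Verlinde [4] found hints of gravity and of a higher-spin trajectory in correlation functions deformed by Yang's algebra. Sperling and Steinacker [5] obtained higher-spin towers on quantum spaces built from $SO(6)$ and $SO(4,2)$. Brkić et al. [6] solved a Klein–Gordon equation on a different fuzzy de Sitter space, with a Laplacian made of translations and a dilatation. For YSTA itself, recent studies concern mainly realizations and star products, and name field theory as a task still to be done [7].

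In the present paper we answer the question completely for $D\ge4$.

First, we find all normalizable solutions, with or without a mass term. They form the finite tower (3.9), with the multiplicities (3.10). The tower contains photons and gravitons, and its spin is cut off by the ratio $R/\lambda$ of the two contraction parameters.

Second, we construct massless solutions of every allowed spin explicitly. We prove that the operator product couples three of them by a finite, de Sitter invariant vertex which does not vanish.

Our main input is the branching law of Möllers and Oshima [8]. The closest earlier result is that of Penedones, Salehi Vaziri and Sun [9], who found the photon representation in the product of two massless scalars; see also [10]. This is the photon in the case $k=l=0$ of (3.8) below. The idea of obtaining discrete components of a tensor product from differential operators on the diagonal was used for complementary series by Zhang [11].

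Section 2 collects the representations of YSTA and identifies those which admit the quantum-mechanical limit. Section 3 solves the field equation. Section 4 treats the massless solutions and their couplings, and section 5 discusses the scope of the results.

## 2. YSTA and Discrete Series of its Quasi-Regular Representation

We set $\hbar=1$ and $d=D-1\ge3$. The generators $\hat\Sigma_{MN}=i(q_M\partial_N-q_N\partial_M)$, $M=(\mu,a,b)$, act on square-integrable functions on the hyperboloid $q_\mu q^\mu+q_a^2+q_b^2=R^2$. This is the quasi-regular representation, called Hilbert space I in [3]. YSTA is spanned by

$$
\hat X_\mu=\lambda\hat\Sigma_{\mu a},\quad \hat P_\mu=R^{-1}\hat\Sigma_{\mu b},\quad \hat M_{\mu\nu}=\hat\Sigma_{\mu\nu},\quad \hat N=\lambda R^{-1}\hat\Sigma_{ab}. \tag{2.1}
$$

The operators $\hat\Sigma_{KL}$, with $K,L=(\mu,b)$, generate the de Sitter group $H=SO_0(D,1)$, which acts conformally on $S^d$. We need the following known facts about its representations [9,12,13].

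Let $I(\Delta,s)$ be the space of smooth symmetric traceless tensors on $S^d$ of rank $s$ and conformal dimension $\Delta$. The Casimir operator $\frac12\hat\Sigma_{KL}\hat\Sigma^{KL}$ acts on it as

$$
\kappa(\Delta,s)=\Delta(\Delta-d)+s(s+d-2). \tag{2.2}
$$

The values $\Delta=d/2+i\nu$ give the unitary principal series. For integer $\Delta$ we denote by $W_{\Delta,s}$ the following unitary representations.

- If $2\le\Delta<d/2$, then $I(\Delta,s)$ is irreducible, and $W_{\Delta,s}$ is the corresponding complementary series. It describes a massive field.
- If $2-s\le\Delta\le1$, then $W_{\Delta,s}$ is the quotient of $I(\Delta,s)$ by pure gauge modes, called $\mathcal U_{s,1-\Delta}$ in [9,13]. It describes a partially massless field of spin $s$, which is strictly massless for $\Delta=2-s$. For $D=4$ it has two irreducible components of opposite helicity, which we count as one multiplet.

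In the second case the composition factors, indicated by square brackets, satisfy

$$
[I(\Delta,s)]-[I(1-s,1-\Delta)]=[W_{\Delta,s}]-[V_{s-1,1-\Delta}]. \tag{2.3}
$$

Here $V_{s-1,1-\Delta}$ is the finite-dimensional representation with two rows of the indicated lengths. It is the space of Killing tensors of the gauge field [14].

For an integer $k>-d/2$, the scalars $I(-k,0)$ carry the invariant form

$$
\|f\|^2=\sum_{\ell\ge0}\frac{\Gamma(\ell+d+k)}{\Gamma(\ell-k)}\,\|f_\ell\|^2_{L^2(S^d)}, \tag{2.4}
$$

where $f_\ell$ is the spherical harmonic component of degree $\ell$. Its null space $V_k$ is zero for $k<0$ and is $V_{k,0}$ for $k\ge0$. In a stereographic chart,

$$
V_k=\operatorname{span}\{(z^2)^mY_s(z):\ m+s\le k\}, \tag{2.5}
$$

with $Y_s$ any harmonic homogeneous polynomial of degree $s$. The completion $\mathcal E_k$ is unitary and irreducible. As a topological space it is the Sobolev space of order $d/2+k$ modulo $V_k$. In the chart its squared norm is proportional to $\int|\tilde f(p)|^2|p|^{d+2k}d^dp$, and the Fourier transform identifies it with this weighted $L^2$ space [8].

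The same construction on $S^D$ gives representations $\pi_n$ of $SO_0(D+1,1)$, for integers $n>-D/2$, with Casimir eigenvalue $n(n+D)$. Hilbert space I contains each $\pi_n$ once. The remainder is an integral of scalar principal series, with Casimir values at most $-D^2/4$ [15].

Put $\mathcal L=L^2(H/SO(D))$. By [8], a scalar principal series restricts to $H$ as $\mathcal L\oplus\mathcal L$, while

$$
\pi_n|_H\cong\mathcal L\oplus\mathcal L\oplus\bigoplus_{-d/2<k\le n}\mathcal E_k. \tag{2.6}
$$

We also use the Plancherel theorem for $H$ [12,16]. An $SO(D)$-type has an $SO(d)$-fixed vector only if its Young diagram has at most one row. For $D\ge4$ no discrete series of $H$ has such a type. A principal series has one only if it is some $I(d/2+i\nu,s)$, and then it has infinitely many. Consequently

$$
L^2(H/SO(d))\cong\mathcal C:=\infty\cdot\bigoplus_{s\ge0}\int_0^\infty I(d/2+i\nu,s)\,d\nu. \tag{2.7}
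$$

For the same reason, any subrepresentation of a countable multiple of $L^2(H)$ which is generated by $SO(d)$-fixed vectors is contained in $\mathcal C$.

Let us finally see which part of Hilbert space I admits the quantum-mechanical limit of [3], namely $\lambda\to0$, $R\to\infty$, $\hat N\to1$. We have

$$
\frac{\lambda^2}{2R^2}\hat\Sigma_{MN}\hat\Sigma^{MN}=\hat N^2+\frac{\hat X_\mu\hat X^\mu}{R^2}+\lambda^2\hat P_\mu\hat P^\mu+\frac{\lambda^2}{2R^2}\hat M_{\mu\nu}\hat M^{\mu\nu}. \tag{2.8}
$$

On states with bounded second moments of $\hat X,\hat P,\hat M$, the right side tends to $1$. An irreducible component containing such states must therefore be $\pi_n$ with $n\lambda/R\to1$.

Conversely, the lowest $SO(D+1)$-type of $\pi_n$ contains a unit vector with $\hat\Sigma_{ab}=n+1$. Comparing the Casimir operators of $SO(D+1)$ and $SO(D+1,1)$, we see that the squared norms of all other generators on this vector add up to $(D-1)(n+1)+n+D$. For $R=(n+1)\lambda$ it thus has $\hat N=1$, and its second moments of $\hat X$ and $\hat P$ stay bounded as $n\to\infty$ at fixed $\lambda R$. From now on we work on $\pi_n$ with $n\ge0$.

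## 3. Operator Field Equation on YSTA and its Normalizable Solutions

The action of [3] is proportional to $\mathrm{Tr}\,[\hat\Sigma_{KL},\Phi^\dagger][\hat\Sigma^{KL},\Phi]$. Allowing also a term $\mathrm{Tr}\,\Phi^\dagger\Phi$, we obtain the field equation

$$
\Box\Phi:=R^2[\hat P_\mu,[\hat P^\mu,\Phi]]+\tfrac12[\hat M_{\mu\nu},[\hat M^{\mu\nu},\Phi]]=\kappa\,\Phi. \tag{3.1}
$$

Tanaka's equation is the case $\kappa=0$. We call a solution *normalizable* if $\mathrm{Tr}\,\Phi^\dagger\Phi<\infty$.

The group $H$ acts unitarily by conjugation on the space $\mathrm{HS}(\pi_n)$ of Hilbert–Schmidt operators, and $\Box$ is its Casimir operator. It is essentially self-adjoint on smooth vectors [17], so normalizable weak solutions are the eigenvectors of its closure. Our task is therefore to decompose $\mathrm{HS}(\pi_n)$ under $H$.

Since $\pi_n$ is real, $\mathrm{HS}(\pi_n)\cong\pi_n\otimes\pi_n$, and we insert (2.6). A product $\mathcal L\otimes\tau$ is induced from the restriction of $\tau$ to $SO(D)$. For $\tau=\mathcal E_k$ this restriction is contained in $L^2(S^d)$, and for $\tau=\mathcal L$ it is an infinite multiple of $L^2(S^d)$. Inducing $L^2(S^d)$ gives (2.7). A representation which contains $\mathcal C$ and is contained in $\mathcal C$ is equivalent to it, so

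$$
\mathrm{HS}(\pi_n)\cong\mathcal C\oplus\bigoplus_{-d/2<k,l\le n}\mathcal E_k\otimes\mathcal E_l. \tag{3.2}
$$

Fix $k,l$. Let $\mathcal T\subset\mathcal E_k\otimes\mathcal E_l$ be the closure of the smooth functions on $S^d\times S^d$ which vanish near the diagonal. Let $\mathcal B$ be its orthogonal complement. Both are $H$-invariant.

**The part away from the diagonal.** The products $f_1\otimes f_2$ with disjoint supports span a dense subspace of $\mathcal T$. We show that the matrix element

$$
\varphi(h)=\langle hf_1,f_1\rangle\,\langle hf_2,f_2\rangle
$$

is square-integrable on $H$. Write $h=u\,a_t\,u'$, with $u,u'\in SO(D)$ and $a_t$ a dilatation, $t\ge0$. The Haar measure is $(\sinh t)^d\,dt\,du\,du'$.

At least one of $u'f_1,u'f_2$ vanishes in a ball of fixed radius around the repelling fixed point of $a_t$. Suppose it is $g=u'f_1$, and put that point at infinity. Then $g$ is bounded and has bounded support, uniformly in $u'$, and $a_tg(x)=e^{-kt}g(e^tx)$. By (2.4), the scalar product with $u^{-1}f_1$ is integration against a function bounded uniformly in $u$. The first factor of $\varphi$ is therefore $O(e^{-(d+k)t})$, and the second is bounded by unitarity. The other case is the same with $l$ in place of $k$. Since $k,l>-d/2$, it follows that $\varphi\in L^2(H)$.

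By Godement's theorem [18], a vector whose diagonal matrix element is square-integrable generates a subrepresentation of $L^2(H)$. Hence $\mathcal T$ is contained in a multiple of $L^2(H)$.

Next, the complement of the diagonal is the homogeneous space $H/(SO(d)\times\{a_t\})$. Every test function on it is the weighted average $f_F$, over the stabilizer, of a test function $F$ on $H$. Choose an approximate identity $\eta$ on $H$ invariant under conjugation by $SO(d)$. Then $f_\eta$ is $SO(d)$-fixed, and

$$
\int F(h)\,hf_\eta\,dh=f_{F*\eta}\longrightarrow f_F .
$$

Thus $\mathcal T$ is generated by $SO(d)$-fixed vectors. By the remark following (2.7), it is contained in $\mathcal C$.

**The part on the diagonal.** Through the scalar product, elements of $\mathcal B$ correspond to the distributions on $S^d\times S^d$ with three properties:

1. They are supported on the diagonal.
2. They annihilate $V_k\otimes C^\infty$ and $C^\infty\otimes V_l$.
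3. They lie in the tensor product of the Sobolev spaces of orders $-d/2-k$ and $-d/2-l$.

An $SO(D)$-finite distribution of this kind has smooth coefficients along the diagonal, because $SO(D)$ is transitive there. After localization in a chart, its Fourier transform at momenta $(q,p-q)$ is a polynomial $P_p(q)$, with coefficients rapidly decreasing in $p$. Property 3 requires

$$
\int d^dp\,d^dq\;\frac{|P_p(q)|^2}{(1+q^2)^{d/2+k}\,(1+(p-q)^2)^{d/2+l}}<\infty .
$$

Convergence at large $q$ forces the degree of $P_p$, which is the number of derivatives transverse to the diagonal, to be at most

$$
r=\text{the largest integer smaller than }\ d/2+k+l. \tag{3.3}
$$

This is also sufficient, because $1+q^2\le2(1+p^2)(1+(p-q)^2)$. Note that $r\ge k+l+1$, since $d\ge3$.

Let $J$ be the space of Taylor expansions up to order $r$ along the diagonal, with $J=0$ if $r<0$. Let $A$ and $B$ be the images in $J$ of $V_k\otimes C^\infty$ and $C^\infty\otimes V_l$. At the level of $SO(D)$-finite vectors, we have shown that $\mathcal B$ is the conjugate dual of

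$$
Q=J/(A+B). \tag{3.4}
$$

Filter $J$ by the order of vanishing in $z=x-y$. The coefficient of a leading term $(z^2)^mY_s(z)$ transforms as

$$
I_{m,s}=I(2m+s-k-l,\,s).
$$

By (2.5), the leading terms occurring in $A$ are exactly those with $m+s\le k$, and in $B$ those with $m+s\le l$. Therefore

$$
[J]=\sum_{2m+s\le r}[I_{m,s}],\qquad
[A]=\sum_{\substack{2m+s\le r\\ m+s\le k}}[I_{m,s}],\qquad
[B]=\sum_{\substack{2m+s\le r\\ m+s\le l}}[I_{m,s}]. \tag{3.5}
$$

In particular $Q$ has finite length. Thus $\mathcal B$ is a finite sum of irreducible unitary representations, and these are the composition factors of $Q$. None is finite-dimensional. Such a factor would be trivial, and would give a nonzero compact intertwiner between infinite-dimensional irreducible representations.

**The intersection of $A$ and $B$.** We claim that $A\cap B$ is finite-dimensional. It is zero unless $k,l\ge0$. In a chart, an element is a pair of functions $v(y;\cdot)\in V_k$ and $w(y;\cdot)\in V_l$, truncated at degree $r$, such that

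$$
v(y;z)\equiv e^{z\cdot\partial_y}\,w(y;z)\qquad\text{modulo terms of degree}>r\text{ in }z. \tag{3.6}
$$

This is a differential system with constant coefficients. We show that it has no nonzero solution after replacing $\partial_y$ by any complex vector $p\ne0$.

Restrict to a complex line $z=t\zeta$ with $\zeta^2=0$ and $\omega=p\cdot\zeta\ne0$. By (2.5), $v$ and $w$ become polynomials in $t$ of degrees at most $k$ and $l$. The function $v-e^{\omega t}w$ is annihilated by $\partial_t^{k+1}(\partial_t-\omega)^{l+1}$. It also has a zero of order at least $r+1\ge k+l+2$ at $t=0$. Hence it vanishes identically, and so do $v$ and $w$ on the line.

Such lines are dense in the null cone, which is irreducible for $d\ge3$. So $v$ and $w$ are divisible by $z^2$, and the quotients satisfy the same condition with $(k,l,r)$ replaced by $(k-1,l-1,r-2)$. Repeating the argument, we reach a stage where one of the two spaces is zero. The congruence then makes the other polynomial zero as well.

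The matrix of the system (3.6) is thus injective for every complex $p\ne0$. By the Nullstellensatz, its maximal minors generate an ideal containing all monomials of some fixed degree. By Cramer's rule, each minor, read as a differential operator, annihilates every solution. The solutions are therefore polynomials in $y$ of bounded degree, which proves the claim.

**The spectrum.** From (3.4) and (3.5) we now obtain, up to finite-dimensional factors,

$$
[Q]=\sum_{\substack{2m+s\le r\\ m+s>\max(k,l)}}[I_{m,s}]\;-\sum_{m+s\le\min(k,l)}[I_{m,s}]. \tag{3.7}
$$

Put $\Delta=2m+s-k-l$. The conditions in the first sum read $\Delta<d/2$ and $|k-l|\le\Delta+s-2$. Its terms with $\Delta\ge2$ are the irreducible $W_{\Delta,s}$.

For a term with $\Delta\le1$, set $s'=1-\Delta$. Then $I_{m,s'}=I(1-s,1-\Delta)$ and $m+s'=k+l+1-(m+s)$. The map $(m,s)\mapsto(m,s')$ is therefore a bijection from these terms onto the terms of the second sum. By (2.3), each pair leaves $W_{\Delta,s}$. Since $Q$ has no finite-dimensional factor,

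$$
\mathcal B\cong\bigoplus W_{\Delta,s},\qquad \Delta<\frac d2,\quad |k-l|\le\Delta+s-2,\quad k+l-s+\Delta\in\{0,2,4,\dots\}. \tag{3.8}
$$

For $k=l=0$ and $d=3,4$ this is the single photon of [9]. For $d\ge5$ there are also complementary series. They are not displayed in that entry of Table 1.3 of [9], but agree with the limit of the entry for two complementary series.

It remains to sum over $k,l$ in (3.2). The conditions in (3.8) imply $\min(k,l)\ge1-\Delta>-d/2$, so only the bound $k,l\le n$ matters. Write $k-l=\Delta+s-2-2i$ with $0\le i\le\Delta+s-2$. For fixed $i$, the number $\max(k,l)$ runs from $\max(s-1-i,\,1-\Delta+i)$ to $n$. We have thus proved the main result.

*For every $D\ge4$ and $n\ge0$,*

$$
\mathrm{HS}(\pi_n)\cong\mathcal C\ \oplus\bigoplus_{s\ge0}\ \bigoplus_{\substack{2-s\le\Delta<d/2\\ s-\Delta\le2n}}\mathcal N_n(\Delta,s)\,W_{\Delta,s}, \tag{3.9}
$$

*where $\Delta$ is an integer and the multiplicities are the positive numbers*

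$$
\mathcal N_n(\Delta,s)=\sum_{i=0}^{\Delta+s-2}\Big(n+1-\max(s-1-i,\ 1-\Delta+i)\Big)_+ , \tag{3.10}
$$

*with $x_+=\max(x,0)$. The normalizable solutions of (3.1) are exactly the elements of the sum of those $W_{\Delta,s}$ in (3.9) for which $\kappa(\Delta,s)=\kappa$.*

The last statement holds because $\Box$ acts on $\mathcal C$ as multiplication by $s(s+d-2)-d^2/4-\nu^2$. Its spectrum there is absolutely continuous and fills the real line.

Let us draw three consequences.

First, for $D=4,5$ the range $2\le\Delta<d/2$ is empty. All normalizable solutions then belong to gauge fields, of spin at most $2n+1$. In every dimension the massless ones have

$$
\mathcal N_n(2-s,s)=n+2-s,\qquad \kappa=2(s-1)(s+D-3),\qquad 1\le s\le n+1. \tag{3.11}
$$

In particular there are $n+1$ photons and $n$ gravitons.

Second, consider $\kappa=0$. Among gauge fields only the photon has this eigenvalue. A massive multiplet requires $\Delta(d-\Delta)=s(s+d-2)$. For $D=11$ the left side is $16$, $21$ or $24$, and the right side is $0,9,20,33,\dots$, so this does not happen. Hence *for $D=4$, $5$ and $11$ the normalizable solutions of Tanaka's equation on $\pi_n$ are precisely $n+1$ photon multiplets.*

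Third, the second sum in (3.7) has the same index set as the finite-dimensional product

$$
V_k\otimes V_l=\bigoplus_{m+s'\le\min(k,l)}V_{k+l-2m-s',\,s'} .
$$

The space $\mathbb V_n$ of symmetric traceless $SO(D+1,1)$ tensors of rank $n$ restricts to $H$ as $V_0\oplus\dots\oplus V_n$. The bijection used for (3.8) therefore gives

$$
\bigoplus_{\Delta\le1,\ s}\mathcal N_n(\Delta,s)\,V_{s-1,1-\Delta}\cong\mathrm{End}(\mathbb V_n). \tag{3.12}
$$

The Killing tensors of the normalizable gauge fields thus fill one full matrix algebra, as a representation of $H$. For $D=4$ and $n=1$ there are two photons, two partially massless fields of spin 2, one graviton and one partially massless field of spin 3. Accordingly, $2\cdot1+2\cdot5+10+14=6^2$.

## 4. Massless Solutions and their Cubic Couplings

Let $1\le s\le n+1$. We use two more standard facts [12,13]. The traceless part of $\partial_{i_1}\cdots\partial_{i_s}$ is an intertwiner from $I(1-s,0)$ to $I(1,s)$ which annihilates $V_{s-1}$. The conserved currents $j\in I(d+s-2,s)$ form the massless representation $W_{2-s,s}$. For such a current define

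$$
\langle f|\Phi_j|g\rangle=\int d^dx\;j^{i_1\cdots i_s}\,\bar f\,\partial_{i_1}\cdots\partial_{i_s}g,\qquad f,g\in I(1-s,0). \tag{4.1}
$$

The dimensions add up to $d$, so this expression is $H$-invariant. It vanishes for $g\in V_{s-1}$. Since $j$ is conserved, all derivatives can be moved onto $\bar f$, so it also vanishes for $f\in V_{s-1}$. Its transverse order $s$ satisfies (3.3) with $k=l=s-1$.

Hence $\Phi_j$ is a Hilbert–Schmidt operator on the summand $\mathcal E_{s-1}$ of (2.6). Extended by zero, it solves (3.1) with the eigenvalue (3.11). For $s=1$ this is an explicit normalizable solution of Tanaka's equation.

The natural cubic vertex among these solutions is $\mathrm{Tr}\,\Phi_{j_1}\Phi_{j_2}\Phi_{j_3}$. It is $H$-invariant and bounded by the product of the three Hilbert–Schmidt norms. What has to be proved is that it does not vanish identically.

In the momentum representation, with the weight absorbed into the wave functions, $\Phi_j$ has a kernel proportional to

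$$
\frac{\tilde j^{\,i_1\cdots i_s}(q'-q)\,q_{i_1}\cdots q_{i_s}}{|q'|^{\sigma/2}\,|q|^{\sigma/2}},\qquad \sigma=d+2s-2 .
$$

Take $\tilde j_c(p)=\chi_c(p)\,\epsilon_c(p)^{\otimes s}$ for $c=1,2,3$. Here $\chi_c$ is a bump function supported away from $p=0$, and $\epsilon_c(p)$ is a complex null vector orthogonal to $p$. Write the three momenta as the sides $y_{c+1}-y_c$ of a triangle, with $c$ taken modulo 3. The vertex is then, up to a nonzero constant, the integral of $\chi_1\chi_2\chi_3$ times

$$
T=\int d^dq\,\prod_{c=1}^3\frac{\big(\epsilon_c\cdot(q-y_c)\big)^s}{|q-y_c|^\sigma}. \tag{4.2}
$$

At $q=y_c$ two factors of the numerator vanish, so the integrand is $O(|q-y_c|^{2-d})$. At infinity it is $O(|q|^{6-3d-3s})$. Thus $T$ converges absolutely and is continuous, and it suffices to find one configuration with $T\ne0$.

Let $\mathbf m_c$ be the inward unit normal of the side $y_cy_{c+1}$ in the plane of the triangle. Put $\epsilon_c=\mathbf e_c+i\mathbf m_c$, where $\mathbf e_c$ is a real unit vector orthogonal to that plane.

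For $D\ge5$, take the triangle equilateral, of height $1$, and take the three $\mathbf e_c$ at mutual angles $2\pi/3$. Then all products $\epsilon_c\cdot\epsilon_{c'}$ vanish, so the numerator of (4.2) is harmonic in $q$. After introducing Feynman parameters $x_c$, the denominator is spherically symmetric about $\sum x_cy_c$. We may therefore replace the numerator by its value at that point, which is $i^{3s}(x_1x_2x_3)^s$. So $i^{-3s}T>0$.

For $D=4$ there is only one normal direction, and we take the $\mathbf e_c$ equal. Write $\partial_c=\partial/\partial y_c$. Since $\epsilon_c$ is null,

$$
(\epsilon_c\cdot\partial_c)^s\,\frac1{|q-y_c|}=(2s-1)!!\;\frac{(\epsilon_c\cdot(q-y_c))^s}{|q-y_c|^{2s+1}}. \tag{4.3}
$$

Let $\rho_c=|y_{c+1}-y_c|$ and $E=\rho_1+\rho_2+\rho_3$. We use the three-centre integral familiar from post-Newtonian theory [19],

$$
\int d^3q\,\Big[\prod_c\frac1{|q-y_c|}-\frac1{(1+q^2)^{3/2}}\Big]=-4\pi\log E+\text{const}. \tag{4.4}
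$$

To verify it, note that both sides have the Laplacian $-4\pi/(\rho_2\rho_3)$ in $y_3$ and grow at most logarithmically. Their difference is therefore independent of $y_3$, and by symmetry it is constant.

Equation (4.3) remains true when $|q-y_c|^2$ is replaced by $|q-y_c|^2+\delta^2$, and then we may differentiate under the integral. As $\delta\to0$, the differentiated integral tends to a multiple of (4.2) by dominated convergence. It also tends to the derivative of (4.4), because near each $y_c$ a shift of $q$ puts the derivatives on smooth factors. Hence

$$
T=-\frac{4\pi}{((2s-1)!!)^3}\,\prod_{c=1}^3(\epsilon_c\cdot\partial_c)^s\,\log E, \tag{4.5}
$$

where the $\epsilon_c$ are held fixed in differentiating.

We now examine the pole of (4.5) at $E=0$, a singularity familiar from cosmological correlators [20]. Let $S$ be the area of the triangle. The only nonzero scalar products generated by the derivatives are

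$$
\epsilon_c\cdot(y_c-y_{c-1})=-\frac{2iS}{\rho_c},\qquad \epsilon_c\cdot\epsilon_{c+1}=\frac{E\,(E-2\rho_{c+2})}{2\rho_c\,\rho_{c+1}},
$$

and Heron's formula reads $16S^2=E\prod_c(E-2\rho_c)$. A term with $w$ factors of the second kind has $3s-2w$ factors of the first kind. So $T/S^{3s}$ is a rational function of the $\rho_c$.

The ratio $\epsilon_c\cdot\epsilon_{c+1}/S^2$ has no pole along $E=0$. Poles there come only from derivatives of the logarithm, and the order $3s$ is reached by a single term, proportional to

$$
\frac1{E^{3s}}\prod_c\Big(\frac{\epsilon_c\cdot\partial_cE}{S}\Big)^s=\frac1{E^{3s}}\prod_c\Big(\frac{-2i}{\rho_c\,\rho_{c-1}}\Big)^s .
$$

A rational function with a pole cannot vanish on the open set of side lengths of triangles. We have thus obtained the second result.

*For every $D\ge4$ and $1\le s\le n+1$, the trace $\mathrm{Tr}\,\Phi_{j_1}\Phi_{j_2}\Phi_{j_3}$ is a bounded, de Sitter invariant and nonzero trilinear form on the massless representation of spin $s$.*

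Integration by parts in (4.1) gives $\Phi_j^{T}=(-1)^s\Phi_j$. The form is therefore symmetric for even $s$ and antisymmetric for odd $s$. In particular, an interaction $\mathrm{Tr}\,\Phi^3$ of a hermitian field contains a finite and nonzero three-graviton vertex whenever $n\ge1$.

## 5. Concluding Remarks

We have found all normalizable solutions of the field equation on the components of YSTA which admit the quantum-mechanical limit. Their spins are bounded in terms of $n\simeq R/\lambda$. This gives a precise form, at the level of representations, to the expectation of [4] that Yang's algebra carries gravitons and higher spins.

The gauge modes cannot be seen in the ansatz of [3]. Functions of $\hat X_\mu$ and $\hat N$, in any $H$-covariant ordering, contain only $SO(D)$-types with at most one row. Every type of a gauge representation $W_{\Delta,s}$ has a nonzero second row [9].

The same calculation covers the whole of Hilbert space I. By (2.6), this space restricts to $H$ as an infinite multiple of $\mathcal L\oplus\bigoplus_k\mathcal E_k$. By (3.8), its normalizable solutions consist of all $W_{\Delta,s}$ with $2-s\le\Delta<d/2$, each with infinite multiplicity. On a scalar principal series alone there is no normalizable solution for any $\kappa$.

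The space $\mathrm{End}(\mathbb V_n)$ in (3.12) is of the type found as a finite-dimensional truncation of partially massless higher-spin algebras [14]. Here it appears in the spectrum of an operator on a positive-definite Hilbert space.

Our results concern the spectrum and the vertices of the bosonic theory in the trace norm. Different spins generally solve (3.1) with different $\kappa$, and all eigenvalues are embedded in the continuum. We have not shown that the interacting theory can be consistently quantized, or that its graviton obeys Einstein's equations. These questions, and the supersymmetric extension proposed in [3], remain open.

## References

[1] T. Banks, W. Fischler, S. H. Shenker and L. Susskind, Phys. Rev. D55 (1997) 5112, hep-th/9610043.

[2] H. S. Snyder, Phys. Rev. 71 (1947) 38; C. N. Yang, Phys. Rev. 72 (1947) 874.

[3] S. Tanaka, "Noncommutative Field Theory on Yang's Space-Time Algebra, Covariant Moyal Star Product and Matrix Model," arXiv preprint, June 2004.

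[4] J. J. Heckman and H. Verlinde, "Covariant Non-Commutative Space-Time," arXiv:1401.1810.

[5] M. Sperling and H. C. Steinacker, "Higher spin gauge theory on fuzzy $S^4_N$," arXiv:1707.00885; "Covariant cosmological quantum space-time, higher-spin and gravity in the IKKT matrix model," arXiv:1901.03522.

[6] B. Brkić, I. Burić, M. Burić and D. Latas, "Quantum Scalar Field on Fuzzy de Sitter Space I. Field Modes and Vacua," arXiv:2403.10634.

[7] S. Meljanac and S. Mignemi, "Noncommutative Yang model and its generalizations," arXiv:2211.11755; T. Martinić-Bilać, S. Meljanac and S. Mignemi, "Realizations and star-product of doubly $\kappa$-deformed Yang models," arXiv:2404.01792.

[8] J. Möllers and Y. Oshima, "Restriction of some unitary representations of $O(1,N)$ to symmetric subgroups," arXiv:1209.2312, main theorem and section 1.

[9] J. Penedones, K. Salehi Vaziri and Z. Sun, "Hilbert space of Quantum Field Theory in de Sitter spacetime," arXiv:2301.04146, sections 2 and 4.4.

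[10] "What is a photon in de Sitter spacetime?," arXiv:2505.00761.

[11] G. Zhang, "Tensor products of complementary series of rank one Lie groups," arXiv:1402.2950.

[12] V. K. Dobrev, G. Mack, V. B. Petkova, S. G. Petrova and I. T. Todorov, *Harmonic Analysis on the n-Dimensional Lorentz Group and its Application to Conformal Quantum Field Theory*, Lecture Notes in Physics 63, Springer, 1977.

[13] Z. Sun, "A note on the representations of $SO(1,d+1)$," arXiv:2111.04591.

[14] E. Joung and K. Mkrtchyan, "Partially-massless higher-spin algebras and their finite-dimensional truncations," JHEP 01 (2016) 003, arXiv:1508.07332.

[15] R. S. Strichartz, J. Funct. Anal. 12 (1973) 341; J. Faraut, J. Math. Pures Appl. 58 (1979) 369.

[16] T. Hirai, Proc. Japan Acad. 42 (1966) 323.

[17] E. Nelson and W. F. Stinespring, Amer. J. Math. 81 (1959) 547.

[18] J. Dixmier, *$C^*$-Algebras*, North-Holland, 1977, Theorem 13.8.6.

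[19] V. Fock, *The Theory of Space, Time and Gravitation*, Pergamon, 1959.

[20] J. M. Maldacena and G. L. Pimentel, "On graviton non-Gaussianities during inflation," arXiv:1104.2846.
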